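\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Excited Random Walk, Column by Column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini and Wilson proved that excited random walk on $\Z^d$ is
transient exactly when $d\geq 2$. We give a short proof of their
theorem, which also shows that the speed is positive for every
$d\geq 2$.
\end{abstract}

\maketitle

\section{Excited Random Walk}

Fix $0<\eps\leq 1$. Excited random walk (ERW) starts at the origin of
$\Z^d$ and moves like simple random walk, except on its first departure
from each vertex. On that step the probabilities of going right and
left, along the first axis, are changed to $(1+\eps)/(2d)$ and
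$(1-\eps)/(2d)$. Let $X_n$ be the first coordinate at time $n$.
Benjamini and Wilson \cite{BW} showed that ERW is recurrent if $d=1$
(and $\eps<1$), while if $d\geq2$ it is transient, and almost surely
$X_n\geq c\,n^{3/4}/\log^{5/4}n$ for all large $n$, with $c>0$ a
constant. Their proof counts ``tan points'', using the enumeration of
walks in the slit plane \cite{BMS}. Kozma \cite{K3,K2} improved the
bound to a linear one in the cases $d=2,3$ left open in \cite{BW}.
Other proofs of the linear bound combine regeneration times with tail
estimates for the range, obtained from tan points \cite{BR} or from
martingales \cite{MPRV}. Zerner \cite{Z} proved transience, without a
rate, using the environment seen from the walker and a zero--one law.

We obtain the linear bound, and hence the theorem of \cite{BW} with its
rate, from one deterministic inequality and one second moment
computation. The closest earlier argument is that of Basdevant and
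Singh \cite{BS} for walks on $\Z$ with several excitations per site.
Following \cite{KKS}, they read the numbers of edge crossings from
right to left as a branching process. This description fails for
$d\geq2$ (see the survey \cite[Section~1]{KZ}). Our observation is that
it survives as an upper bound.

\section{Recurrence in $\Z^1$}

For completeness we recall the argument of \cite{BW}. Assume $\eps<1$,
since otherwise every step is to the right. When the walker first
reaches $x\neq0$, it steps towards $0$ with probability at least
$(1-\eps)/2$. It then moves without bias until it hits $0$ or the
vertex just beyond $x$. By gambler's ruin, whatever the past, it
returns to $0$ before passing $x$ with probability at least
$(1-\eps)/(|x|+1)$. These numbers have infinite sum on each half-line,
so almost surely the walk is either bounded or visits $0$ infinitely
often. It is almost surely unbounded, since at any time the next $k$
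steps are all to the right with conditional probability at least
$2^{-k}$.

\section{Transience in $\Z^d$, $d\geq2$}

Call $\{x\}\times\Z^{d-1}$ \textit{column $x$}, and call the positive
direction of the second axis \textit{up}. A walker who spends long
enough in a column will make a long run of up steps there. It will then
have seen many vertices of the column, and so will have collected
several extra steps to the right. We will see that an average of four
extra steps is enough.

To make the columns independent, we give each one its own two infinite
decks of cards, with all cards independent. (Stacks of instructions are
a standard device \cite{DF,HS}, and separate lists for first and later
visits appear in \cite{BR}.)
\begin{itemize}
\item A card in the \textit{plain deck} shows one of the $2d$
directions, chosen uniformly.
\item A card in the \textit{excited deck} is blank with probability
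$1-\eps$, shows ``right'' with probability $\eps/d$, and shows each of
the $2d-2$ directions within the column with probability $\eps/(2d)$.
It never shows ``left''.
\end{itemize}
The walker always draws from the top of a deck of its current column,
and discards each card after use. On its first departure from a vertex
it draws an excited card and moves in the direction shown. If that card
is blank, or if it has left the vertex before, it draws a plain card
and follows that instead. The deck to be used next is always determined
by the cards already drawn. So, given the past, a first departure goes
right with probability $\eps/d+(1-\eps)/(2d)=(1+\eps)/(2d)$, left with
probability $(1-\eps)/(2d)$, and in each other direction with
probability $1/(2d)$, and later departures are uniform. Thus this walk
is ERW.

Let $m=\lceil 4d/\eps\rceil$. From the decks of column $x$ we read off
three quantities, all almost surely finite.
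\begin{itemize}
\item $J_x$ is the number of ``right'' cards among the first $m$
excited cards. Thus $\E[J_x]=m\eps/d\geq4$.
\item For $j\geq0$, $F_x(j)$ is one plus the number of ``left'' cards
that precede the $(j+1)$st ``right'' card in the plain deck. For $j<0$
we set $F_x(j)=0$.
\item Cut the plain deck into consecutive packets of $m^2$ cards. Then
$H_x$ is the position in the deck of the last card of the first packet
whose cards all show ``up''. Since $H_x/m^2$ is geometric,
$\E[H_x^2]<\infty$.
\end{itemize}
For integers $k\geq0$ put
\[
  G_x(k)=\max\{H_x,\;F_x(k-J_x)\}.
\]
The functions $G_x$ are nondecreasing. They are also i.i.d., because
$G_x$ is defined from the decks of column $x$ alone, with no reference
to the walk. Let $r_x(n)$ be the number of steps from column $x$ to
column $x+1$ among the first $n$ steps.

\begin{lemma}\label{lem:cross}
For all $x\in\Z$ and $n\geq 0$ we have $r_{x-1}(n)\leq G_x(r_x(n))$.
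\end{lemma}

\begin{proof}
We consider only the first $n$ steps, and only cards of column $x$. Let
$\ell$ be the number of steps from column $x$ to column $x-1$, which is
the number of plain ``left'' cards drawn. Crossings between these two
columns alternate in direction, so $r_{x-1}(n)\leq\ell+1$. If fewer
than $H_x$ plain cards have been drawn, then $\ell+1\leq H_x$ and we
are done.

Otherwise the walker has drawn $m^2$ consecutive plain cards showing
``up''. We claim that it has drawn at least $m$ excited cards. Split
the $m^2$ cards into $m$ groups of $m$ consecutive cards. The claim is
clear if, for every group, an excited card was drawn between the
group's first and last cards. So suppose that some group was not
interrupted in this way. An up step keeps the walker in the column, so
this group produced $m$ up steps in a row. The walker has therefore
left $m$ distinct vertices of the column, and it drew an excited card
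on its first departure from each of them. This proves the claim.

Hence at least $J_x$ of the $r_x(n)$ right steps from column $x$ came
from excited cards. The number $j$ of plain ``right'' cards drawn is
then at most $r_x(n)-J_x$, and
$\ell+1\leq F_x(j)\leq F_x(r_x(n)-J_x)$.
\end{proof}

Next we check that $G_x$ decreases large numbers in mean square. Let
\[
  C=\E[H_0^2]+\E[(J_0-3)^2],
\]
a finite constant that depends only on $d$ and $\eps$.

\begin{lemma}\label{lem:square}
For all $k\geq0$ we have $\E[G_0(k)^2]\leq k^2-2k+C$.
\end{lemma}

\begin{proof}
For $j\geq0$, the variable $F_0(j)-1$ counts the tails before the
$(j+1)$st head in fair coin tossing, so it has mean $j+1$ and variance
$2(j+1)$. Thus
\[
  \E[F_0(j)^2]=(j+2)^2+2(j+1)\leq(j+3)^2 .
\]
The bound $\E[F_0(j)^2]\leq (j+3)^2$ is trivial for $j<0$. Since $F_0$
and $J_0$ come from different decks, they are independent, and
\[
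  \E[G_0(k)^2]\leq\E[H_0^2]+\E[(k+3-J_0)^2]
  =k^2-2k\,(\E[J_0]-3)+C .
\]
Now use $\E[J_0]\geq4$.
\end{proof}

We iterate Lemma~\ref{lem:cross}, starting from a column that the
walker has not yet reached. Define $Z_{x,0}=0$ and
\[
  Z_{x,j}=G_{x+1}\circ G_{x+2}\circ\cdots\circ G_{x+j}(0),
  \qquad Z_x=\lim_{j\to\infty}Z_{x,j}.
\]
The $G$'s are nonnegative and nondecreasing, so $Z_{x,j}$ is
nondecreasing in $j$ and the limit exists in $[0,\infty]$. (This is
Loynes's construction from queueing theory \cite{Lo}. We bound it by
the classical method of Lyapunov functions, which was applied to
excited walks on $\Z$ in \cite{KOS}.)

\begin{theorem}\label{thm:transient}
Let $d\geq2$. Then $\E[Z_x]\leq C/2$, and $r_x(n)\leq Z_x$ for all $x$
and $n$. Almost surely ERW visits each column only finitely often, and
so it is transient.
\end{theorem}

\begin{proof}
The variable $Z_{0,j+1}$ has the same law as
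$Z_{-1,j+1}=G_0(Z_{0,j})$, and $G_0$ is independent of $Z_{0,j}$. So
monotonicity in $j$ and Lemma~\ref{lem:square} give
\[
  \E[Z_{0,j}^2]\leq\E[Z_{0,j+1}^2]\leq\E[Z_{0,j}^2]-2\,\E[Z_{0,j}]+C .
\]
By the second inequality and induction, all these moments are finite.
Cancelling $\E[Z_{0,j}^2]$ leaves $\E[Z_{0,j}]\leq C/2$, and monotone
convergence gives $\E[Z_x]=\E[Z_0]\leq C/2$.

Given $x$ and $n$, take $j$ so large that $r_{x+j}(n)=0$. Applying
Lemma~\ref{lem:cross} in columns $x+j,\dots,x+1$ gives
$r_x(n)\leq Z_{x,j}\leq Z_x$.

Finally, a walker who visits column $x$ infinitely often draws every
card of one of its decks. Almost surely both decks contain infinitely
many ``right'' cards, so this would contradict
$\sup_n r_x(n)\leq Z_x<\infty$.
\end{proof}

\section{Speed}

Each column allows only a bounded number of right steps on average, so
in $n$ steps the walker must visit order $n$ columns. To make this
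precise we use two textbook strong laws. First, a martingale $M_n$ with
bounded increments satisfies $M_n/n\to0$ almost surely. Second, if
$(\omega_x)_{x\in\Z}$ is i.i.d.\ and $Y_x=f((\omega_{x+i})_{i\in\Z})$
is integrable, then $\frac1{2R}\sum_{|x|<R}Y_x\to\E[Y_0]$ almost surely
as $R\to\infty$ (Birkhoff's ergodic theorem). The second law applies to
$Y_x=Z_x$, with $\omega_x$ the pair of decks of column $x$.

\begin{theorem}\label{thm:speed}
For ERW on $\Z^d$ with $d\geq2$ and $0<\eps\leq1$, almost surely
\[
  \liminf_{n\to\infty}\frac{X_n}{n}\geq\frac{\eps}{2d^2C}>0 .
\]
In particular, almost surely $X_n\geq n^{3/4}/\log^{5/4}n$ for all
large $n$.
\end{theorem}

\begin{proof}
Let $R_n$ be the number of distinct vertices occupied at times
$0,\dots,n-1$. This is also the number of first departures among the
first $n$ steps. Let $N_n=\sum_x r_x(n)$ be the number of right steps.
Then
\[
  X_n-\frac{\eps}{d}R_n
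  \qquad\text{and}\qquad
  N_n-\frac{n+\eps R_n}{2d}
\]
are martingales with bounded increments, so almost surely both are
$o(n)$. The columns occupied at times $0,\dots,n-1$ form an interval
that contains $0$ and has at most $R_n$ elements. By
Theorem~\ref{thm:transient},
\[
  \frac{n}{2d}-o(n)\leq N_n\leq\sum_{|x|<R_n}Z_x .
\]
Since each $Z_x$ is finite, this forces $R_n\to\infty$. By the ergodic
theorem the right-hand side is then at most $(C+o(1))R_n$. Hence
$\liminf R_n/n\geq1/(2dC)$, and the theorem follows from
$X_n=(\eps/d)R_n+o(n)$.
\end{proof}

Our constant is very small, because we wait for $m^2$ up cards in a
row. For $d\geq4$, a separate short projection argument in \cite{BW}
gives the much better constant $0.659\,\eps/d$.

The assumption $d\geq2$ was used only to find $m$ distinct vertices in
a column. The fact that a column holds an unlimited supply of drift is
also what drives Zerner's proof of transience \cite{Z}. That a large
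enough supply per site gives positive speed on $\Z$ was first shown by
Mountford, Pimentel and Valle \cite{MPV}, and the exact threshold was
found in \cite{BS}. Collevecchio, Hamza and Nguyen \cite{CHN} used a
comparison with such walks to prove positive speed for a once-excited
walk on $\Z$ with long jumps.

\end{document}
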